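\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{PROP}{Proposition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Normal Forms of Transversely Projective Foliations]
{Transversely Projective Foliations on Surfaces: a Short Proof of the
Existence and Unicity of Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loray and Pereira proved that every singular transversely projective
structure on a complex surface has a unique normal form. We give a short
proof. At a regular point of the foliation the normal form is found by
completing the square in a Riccati equation, and at a singular point by
solving one linear equation in three unknowns. The method also computes the
polar divisor, and shows that normal forms need not exist in dimension three.
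\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Singular Transversely Projective Foliations}
A regular foliation of codimension one is transversely projective when it is
given by local submersions to $\mathbb P^1$ that differ by M\"obius
transformations. Sc\'ardua \cite{Scardua} studied a singular version of this
notion, which we use in the geometric form of Loray and Pereira \cite{LP}.
A {\bf singular transversely projective structure}
$\mathcal P=(\pi:P\to M,\mathcal H,\sigma)$ for a foliation $\mathcal F$ on a
complex manifold $M$ consists of
\begin{enumerate}
\item a holomorphic $\mathbb P^1$-bundle $\pi:P\to M$;
\item a singular codimension one foliation $\mathcal H$ on $P$ which is
transverse to the generic fiber;
\item a meromorphic section $\sigma$, generically transverse to $\mathcal H$,
with $\sigma^*\mathcal H=\mathcal F$.
\end{enumerate}
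Two structures are {\bf bimeromorphically equivalent} if some bimeromorphic
bundle map over the identity of $M$ matches their foliations and their
sections.

\subsection{Normal Forms}
The {\bf polar divisor} $(\mathcal P)_\infty$ is the divisor of $M$ over which
$\mathcal H$ is tangent to the fibers, counted with the order of tangency.
The {\bf branch locus} $\mathrm{Branch}(\mathcal P)$ is the set of points
where $\sigma$ is tangent to $\mathcal H$; passing through a singular point of
$\mathcal H$ counts as a tangency. We write $\mathrm{Ind}(\mathcal P)$ for the
indeterminacy locus of $\sigma$.

Call $\mathcal P$ {\bf unbranched} if its branch locus has codimension at
least two.\footnote{This inequality is misprinted as $\mathrm{cod}\le2$ in the
preprint version of \cite{LP}, whose numbering we follow.} It is in
{\bf normal form} if it is unbranched and
$(\mathcal P)_\infty\le(\mathcal P')_\infty$ for every unbranched
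$\mathcal P'$ equivalent to it. The first assertion below is
\cite[Theorem 1]{LP}.

\begin{THM}\label{T:main}
On a complex surface $S$, compact or not, every singular transversely
projective structure $\mathcal P$ is bimeromorphically equivalent to a
structure in normal form, and the latter is unique up to isomorphism of
$\mathbb P^1$-bundles.

More precisely, there is an effective divisor $D_0$ on $S$ such that
$\mathcal P'\mapsto(\mathcal P')_\infty$ is a bijection from the isomorphism
classes of unbranched structures equivalent to $\mathcal P$ onto the divisors
$D\ge D_0$.
\end{THM}

The only earlier proof of the first assertion that we know is the original
one. It lowers the poles by elementary transformations, with a separate
discussion for each type of singularity of $\mathcal H$, and then removes the
branching by a second sequence of elementary transformations. These operations
need smooth curves. The surface is therefore blown up first, and the bundle is
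brought back using Grauert's direct image theorem and the vanishing of a group
$\mathrm H^2(\,\cdot\,,\mathcal O^*)$.

We avoid all these steps by considering only unbranched structures from the
start. At a regular point of $\mathcal F$, one computation lists them all
(Lemma \ref{L:square}). Formula (\ref{E:sheaf}) then expresses the answer in a
way that still makes sense at the singular points. The proof occupies
\S\ref{S:gen} and \S\ref{S:proof}, and the deepest result it quotes is Oka's
coherence theorem.

Two ingredients are shared with \cite{LP}, and both are reproved here: the
determinant argument of Lemma \ref{L:codim2}, and the local freeness of
reflexive sheaves on surfaces, of which we need only the special case in Lemma
\ref{L:free}. Completing the square is the classical passage from a Riccati
equation to a Schwarzian one, see \cite{LM}. Minimal models of meromorphic
projective structures on curves are described by S\'erandour \cite{Ser}, and
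Lemma \ref{L:square} and Proposition \ref{P:schwarz} are foliated versions of
this one-dimensional theory. The sheaf (\ref{E:sheaf}) is related to the
transverse jets of \cite{Fazoli}, see Remark \ref{R:jets}. The other theorem of
\cite{LP}, on prescribing the monodromy, is a separate result and is not
treated here.

\subsection{The Polar Divisor of the Normal Form}
Away from the poles, $P$ has local trivializations in which $\mathcal H$ is
horizontal. They turn $\sigma$ into first integrals of $\mathcal F$ with values
in $\mathbb P^1$, the {\bf projective charts}. These determine $D_0$, which we
shall define in every dimension.

\begin{PROP}\label{P:schwarz}
Let $y$ be a local submersion defining $\mathcal F$. The Schwarzian derivative
$\{\varphi,y\}$ of the projective charts $\varphi$ extends to a meromorphic
function of $y$, and locally
\[
D_0=\left\lceil \tfrac12\,\big(\{\varphi,y\}\big)_\infty\right\rceil .
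\]
\end{PROP}

\subsection{Higher Dimensions}
The existence of normal forms in dimension greater than two is left open in
\cite{LP}. It fails in general.

\begin{PROP}\label{P:three}
On $\mathbb C^3$, the structure formed by the trivial $\mathbb P^1$-bundle, its
horizontal foliation and the graph of
\[
\frac{x_1^2(x_2^2-x_3^2)}{x_2^2(x_3^2-x_1^2)}
\]
is not bimeromorphically equivalent to any structure in normal form.
\end{PROP}

Neither proposition is used in the proof of Theorem \ref{T:main}.

\section{Generalities}\label{S:gen}

In this section $M$ has any dimension and $\mathcal P$ is fixed. We denote by
$\omega$ a local holomorphic $1$-form defining $\mathcal F$ whose zero set,
$\mathrm{sing}(\mathcal F)$, has codimension at least two.

\subsection{Models}
A {\bf model} over an open set $U\subset M$ is a $\mathbb P^1$-bundle $P'\to U$
together with a bimeromorphic bundle map $P|_U\dashrightarrow P'$. In local
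trivializations such a map is an invertible matrix of meromorphic functions,
defined up to a scalar factor. Transporting $\mathcal H$ and $\sigma$ to $P'$
gives a structure equivalent to $\mathcal P|_U$, and all equivalent structures
arise in this way.

Two models over $U$ are related by a canonical comparison map
$P'\dashrightarrow P|_U\dashrightarrow P''$. We call them {\bf isomorphic} when
this map is biholomorphic.

\begin{lemma}\label{L:codim2}
Two models which are isomorphic outside an analytic set $Z$ of codimension at
least two are isomorphic.
\end{lemma}
\begin{proof}
Represent the comparison map locally by a holomorphic matrix $A$ whose entries
do not all vanish on any hypersurface. Near a point outside $Z$ we have $A=fB$,
with $B\in\mathrm{GL}(2,\mathcal O)$ and $f$ holomorphic, and $f$ has no zeros
by the choice of $A$. So $\det A$ can vanish only on $Z$, and hence vanishes
nowhere.
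\end{proof}

\subsection{A local description of the models}
A {\bf fiber coordinate} is a local bimeromorphic trivialization
$z:P|_U\dashrightarrow\mathbb P^1$ in which $\sigma=\{z=\infty\}$. Fiber
coordinates exist near every point of $M$, and any two are related by
$z\mapsto az+b$ with $a\not\equiv0$ and $b$ meromorphic. Each of them defines a
model $U\times\mathbb P^1$. Conversely, every model has this form near a point
where its section is holomorphic.

In a fiber coordinate $\mathcal H$ is given by a Riccati equation
\begin{equation}\label{E:riccati}
dz=\alpha z^2+2\beta z+\gamma ,
\end{equation}
where $\alpha,\beta,\gamma$ are meromorphic $1$-forms on $U$. The polar divisor
of the model is $\mathrm{div}(h)$, where $h$ is the least common denominator of
$\alpha,\beta,\gamma$. In the chart $u=1/z$ the foliation is defined by the
holomorphic form $h(du+\alpha+2\beta u+\gamma u^2)$, which vanishes on no
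hypersurface and restricts to $h\alpha$ on the section. Thus $\alpha$ defines
$\mathcal F$, and the branch locus is the zero set of $h\alpha$.

It follows that the model is unbranched with polar divisor $\mathrm{div}(h)$ if
and only if its equation has the form
\begin{equation}\label{E:unbranched}
h\,dz=e\,\omega z^2+\beta' z+\gamma',\qquad
e\in\mathcal O^*,\quad \beta',\gamma'\ \text{holomorphic}.
\end{equation}
Replacing $z$ by $ez$, which does not change the model, we may assume $e=1$.

\subsection{Completing the square}\label{S:square}
In (\ref{E:riccati}), passing from $z$ to $az$ divides $\alpha$ by $a$. So near
any point of $M$ we can arrange $\alpha=\omega$. Passing from $z$ to $z+b$ then
keeps $\alpha=\omega$ and replaces $\beta$ by $\beta-b\omega$.

Now let $p\notin\mathrm{sing}(\mathcal F)$, and choose near $p$ a holomorphic
vector field $v$ with $\omega(v)=1$. Taking $b=\beta(v)$ we obtain a fiber
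coordinate such that
\begin{equation}\label{E:reduced}
dz=\omega z^2+2\beta z+\gamma,\qquad \beta(v)=0 .
\end{equation}

\begin{lemma}\label{L:square}
For $z$ as in (\ref{E:reduced}) and $h\in\mathcal O_p\setminus\{0\}$, the
following are equivalent.
\begin{enumerate}
\item[(a)] Near $p$ there is an unbranched model with holomorphic section and
polar divisor $\mathrm{div}(h)$.
\item[(b)] The forms $h\beta$ and $h^2\gamma$ are holomorphic at $p$.
\end{enumerate}
Moreover, every model as in {\rm(a)} is isomorphic near $p$ to the one defined
by $w=hz$.
\end{lemma}
\begin{proof}
The coordinate $w$ satisfies
\begin{equation}\label{E:w}
h\,dw=\omega w^2+(dh+2h\beta)\,w+h^2\gamma .
\end{equation}
If (b) holds, this has the form (\ref{E:unbranched}), and (a) follows.

Conversely, a model as in (a) is defined by a fiber coordinate $t$ with
$h\,dt=\omega t^2+\beta't+\gamma'$ and $\beta',\gamma'$ holomorphic. Substitute
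$w=at+b$ in (\ref{E:w}). The quadratic terms give $a=1$, and the linear terms
then give
\[
\beta'=2b\,\omega+dh+2h\beta .
\]
Evaluating on $v$ shows that $2b=\beta'(v)-dh(v)$ is holomorphic. Hence $t$ and
$w=t+b$ define isomorphic models. Since their polar divisor is
$\mathrm{div}(h)$, the coefficients of (\ref{E:w}) are holomorphic, which is
(b).
\end{proof}

Condition (b) says that $\mathrm{div}(h)\ge D_0$, where
\begin{equation}\label{E:D0}
D_0=\max\Big\{(\beta)_\infty,\ \big\lceil\tfrac12(\gamma)_\infty\big\rceil\Big\},
\end{equation}
the maximum and the rounding being taken coefficient by coefficient. Condition
(a) involves no choices, so these local divisors agree on overlaps and define a
divisor on $M\setminus\mathrm{sing}(\mathcal F)$. Its support lies in the
proper analytic subset
$|(\mathcal P)_\infty|\cup\mathrm{Branch}(\mathcal P)\cup
\mathrm{Ind}(\mathcal P)$ of $M$, because elsewhere $\mathcal P$ itself
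satisfies (a) with $h=1$. It therefore extends uniquely to an effective divisor
$D_0$ on $M$.

\section{Existence and Unicity of the Normal Form}\label{S:proof}

\subsection{Local Existence}
The dimension of $S$ enters only through the following standard fact.

\begin{lemma}\label{L:free}
On a complex surface, the kernel of a morphism $\mathcal O^3\to\mathcal O$ is
locally free.
\end{lemma}
\begin{proof}
The kernel is coherent by Oka's theorem, so it suffices to show that each stalk
$K\subset\mathbb C\{x,y\}^3$ is free. Since $xe\in K$ implies $e\in K$, the
module $K/xK$ embeds in $\mathbb C\{y\}^3$. It is thus free over the principal
ideal domain $\mathbb C\{y\}$. Lift a basis to $K$. The lifts generate $K$ by
Nakayama's lemma. A nontrivial relation among them, divided by the largest
power of $x$ dividing its coefficients, would give a nontrivial relation in
$K/xK$.
\end{proof}

\begin{prop}\label{P:existence}
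Let $S$ be a surface and $D\ge D_0$ a divisor. Every point of $S$ has a
neighborhood carrying an unbranched model with polar divisor $D$.
\end{prop}
\begin{proof}
Near the given point, which may be singular for $\mathcal F$, write
$D=\mathrm{div}(h)$ and choose a fiber coordinate $z=z_1/z_2$ with
$\alpha=\omega$ in (\ref{E:riccati}). Let $\mathcal M$ be the sheaf of
meromorphic functions, and set
\begin{equation}\label{E:sheaf}
E=\big\{(z_1,z_2)\in\mathcal M^2\ :\ \lambda=z_2\ \text{ and }\
\eta=h(z_1\omega+z_2\beta)\ \text{ are holomorphic}\big\}.
\end{equation}
The map $(z_1,z_2)\mapsto(\lambda,\eta)$ identifies $E$ with the sheaf of
solutions in $\mathcal O\oplus\Omega^1\simeq\mathcal O^3$ of the single linear
equation
\begin{equation}\label{E:linear}
\omega\wedge(\eta-\lambda h\beta)=0 .
\end{equation}
After clearing denominators, Lemma \ref{L:free} shows that $E$ is locally free.
Every germ in $\mathcal M^2$ can be multiplied into $E$ by a nonzero
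holomorphic function, so a local basis of $E$ is also a basis of $\mathcal M^2$
over $\mathcal M$. This change of basis makes the bundle of lines
$\mathbb P(E)$ a model.

Let us identify this model near a regular point of $\mathcal F$. Passing from
$z$ to $z+b$ replaces $z_1$ by $z_1+bz_2$ and $\beta$ by $\beta-b\omega$, so it
changes neither $\lambda$ nor $\eta$. We may therefore assume
(\ref{E:reduced}). As $D\ge D_0$, the forms $h\beta$ and $h^2\gamma$ are now
holomorphic. Since $\omega$ does not vanish, (\ref{E:sheaf}) just asks that
$hz_1$ and $z_2$ be holomorphic. Thus $\mathbb P(E)$ is the model defined by
$w=hz$, which by (\ref{E:w}) is unbranched with polar divisor $D$.

These two properties hold outside the discrete set $\mathrm{sing}(\mathcal F)$.
Both concern only codimension one, so they hold on the whole neighborhood.
\end{proof}

\subsection{Unicity}

\begin{prop}\label{P:unicity}
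In any dimension and over any open set, every unbranched model has polar
divisor at least $D_0$, and two unbranched models with the same polar divisor
are isomorphic.
\end{prop}
\begin{proof}
Outside $\mathrm{sing}(\mathcal F)$ and the indeterminacy loci of the sections,
both assertions are contained in Lemma \ref{L:square}. These sets have
codimension at least two. The inequality of divisors therefore holds
everywhere, and the isomorphism extends by Lemma \ref{L:codim2}.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Let $D\ge D_0$. By Proposition \ref{P:unicity}, the comparison maps between the
local models of Proposition \ref{P:existence} are biholomorphic. They satisfy
the cocycle condition because they all factor through $P$. The local models
thus glue to an unbranched model $\mathcal P_D$ over $S$ with polar divisor
$D$. Again by Proposition \ref{P:unicity}, every unbranched model over $S$ is
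isomorphic to exactly one $\mathcal P_D$. By definition, $\mathcal P_D$ is in
normal form if and only if $D=D_0$. \qed

\section{The Polar Divisor and the Three-Dimensional Case}

\subsection{A formula for $D_0$: Proof of Proposition \ref{P:schwarz}}
The integrability of (\ref{E:reduced}) reads
\begin{equation}\label{E:flat}
d\omega=2\,\omega\wedge\beta,\qquad d\beta=\omega\wedge\gamma,\qquad
d\gamma=2\,\beta\wedge\gamma .
\end{equation}
Take $\omega=dy$. The first relation and $\beta(v)=0$ give $\beta=0$, and the
other two give $\gamma=q(y)\,dy$ with $q$ meromorphic. Away from the poles of
$q$, let $u_1,u_2$ be independent solutions of $u''+qu=0$. The leaves of
$dz=(z^2+q)\,dy$ are
\[
z=-\frac{u_1'-tu_2'}{u_1-tu_2},\qquad t\in\mathbb P^1 .
\]
In the horizontal coordinate $t$ the section $z=\infty$ is $t=u_1/u_2$. So
$u_1/u_2$ is a projective chart, and its Schwarzian derivative is $2q$. The
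proposition now follows from (\ref{E:D0}). \qed

\begin{remark}\rm\label{R:jets}
By (\ref{E:flat}), equation (\ref{E:linear}) can be written
$2\,\omega\wedge\eta=\lambda h\,d\omega$, which involves only $\mathcal F$ and
$D$. Its solutions with $\lambda=1$ correspond to the meromorphic extensions of
Bott's partial connection with poles bounded by $D$. Flat extensions of this
kind are the transversely affine structures of \cite{CP}. The sheaf $E$ is a
variant with poles of the first sheaf of transverse jets, which Fazoli
\cite{Fazoli}, following work of Biswas, uses to study such extensions.
\end{remark}

\subsection{A structure without normal form: Proof of Proposition \ref{P:three}}
With indices modulo $3$, put $f_i=x_i^2(x_{i+1}^2-x_{i+2}^2)$ and
$m=x_1x_2x_3$. The structure $\mathcal P$ is given by $dt=0$ and
$\sigma=\{t=f_1/f_2\}$. We have $f_1+f_2+f_3=0$ and
\[
f_2\,df_1-f_1\,df_2=m\,\omega,\qquad
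\omega=2\sum_i x_{i+1}x_{i+2}(x_{i+1}^2-x_{i+2}^2)\,dx_i .
\]
The coefficients of $\omega$ have no common factor. In particular $\mathcal P$
is unbranched where $m\neq0$. Suppose that $\mathcal P$ has a normal form
$\mathcal N$.

\medskip
\noindent{\bf The polar divisor of $\mathcal N$.}
The fiber coordinate $w=m^2/(f_2t-f_1)$ satisfies
\[
mf_2\,dw=\omega w^2+(2f_2\,dm-m\,df_2)\,w .
\]
It defines an unbranched model over $\mathbb C^3$ with polar divisor
$\mathrm{div}(mf_2)$. Exchanging $f_1$ with $f_2$ and $t$ with $1/t$ gives
another, with polar divisor $\mathrm{div}(mf_1)$. Since $f_1$ and $f_2$ are
coprime, $(\mathcal N)_\infty\le\mathrm{div}(m)$.

At a generic point of $\{x_i=0\}$, the projective chart $f_i/f_{i+1}$ is the
square of a submersion $y$, and $\{y^2,y\}=-3/(2y^2)$. Propositions
\ref{P:unicity} and \ref{P:schwarz} give
$(\mathcal N)_\infty\ge D_0\ge\mathrm{div}(m)$. Hence
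$(\mathcal N)_\infty=\mathrm{div}(m)$.

\medskip
\noindent{\bf The bundle of $\mathcal N$ outside the origin.}
Consider the $\mathbb P^1$-bundle
\[
Q=\big\{(x,[u])\in(\mathbb C^3\setminus\{0\})\times\mathbb P^2\ :\
x_1^2u_1+x_2^2u_2+x_3^2u_3=0\big\},
\]
made into a model by $t=x_1^2u_1/(x_2^2u_2)$. Its foliation has the first
integral $[x_1^2u_1:x_2^2u_2:x_3^2u_3]$ and its section is
$u_i=x_{i+1}^2-x_{i+2}^2$. Both are invariant under cyclic permutation of the
indices.

Where $m\ne0$, this model is isomorphic to $\mathcal P$. Near a generic point
of $\{x_1=0\}$ it is trivialized by $s=u_1/u_2$, and the foliation is
\[
x_1\,ds+2s\Big(dx_1-x_1\frac{dx_2}{x_2}\Big)=0 .
\]
The pole is simple. There is no branching, because $s$ is finite and nonzero on
the section. By symmetry $Q$ is unbranched with polar divisor
$\mathrm{div}(m)$. By Proposition \ref{P:unicity} it is isomorphic to
$\mathcal N$ over $\mathbb C^3\setminus\{0\}$.

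\medskip
\noindent{\bf The obstruction at the origin.}
Trivialize $\mathcal N$ over a small ball $B$ centered at $0$. The comparison
map with $Q$ is then given by a $3\times2$ matrix $A$ of meromorphic functions
on $B$, which we rescale to be holomorphic without common factor. As in the
proof of Lemma \ref{L:codim2}, $A$ has rank two at every point of
$B\setminus\{0\}$. The cross product of its columns is
$k\cdot(x_1^2,x_2^2,x_3^2)$, with $k$ holomorphic on $B\setminus\{0\}$ and
hence on $B$. So $A$ has rank at most one exactly at the origin.

But the $3\times2$ matrices of rank at most one form an irreducible subvariety
of codimension two in $\mathbb C^6$. Its preimage under a holomorphic map has
codimension at most two at each of its points, a contradiction. \qed

\begin{remark}\rm
The bundle $Q$ is the pull-back, under $x_i\mapsto x_i^2$, of the
non-extendable bundle of \cite[Example 3.3]{LP}. That example was given to show
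that the extension lemma used there fails in dimension three.
\end{remark}

\end{document}
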